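\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Chow}{\mathbf{Chow}}
\newcommand{\bchi}{{\boldsymbol\chi}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{A short proof of the motivic relations among Gauss and Jacobi sums}
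\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C15 (Primary) 11L05 (Secondary)}
\keywords{Chow motives, Fermat varieties, Artin-Schreier curves, Davenport-Hasse relation}

\begin{abstract}
Otsubo and Yamazaki lifted two classical identities for Gauss and Jacobi sums to isomorphisms of invertible Chow motives, and identified the Frobenius endomorphism of a Fermat motive with a Jacobi sum. We give a short proof of their theorems. It uses only basic properties of Chow groups and treats all dimensions at once, without Voevodsky's motives or the inductive structure of Fermat varieties. Invertibility comes from the fact that the affine plane is a finite quotient of the square of an affine Artin-Schreier or Fermat curve.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite field $\kappa$ with $q$ elements, of characteristic $p$, and a divisor $d\ge 1$ of $q-1$. Let $\mu_d\subset\kappa^*$ be the subgroup of order $d$, and put $[m]=m^{(q-1)/d}\in\mu_d$ for $m\in\kappa^*$. To a character $\psi\ne1$ of $\kappa$ and characters $\chi,\chi_1,\dots,\chi_n$ of $\mu_d$ one attaches the Gauss and Jacobi sums
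\[
g(\psi,\chi)=-\sum_{m\in\kappa^*}\psi(m)\chi([m]),\qquad
j(\chi_1,\dots,\chi_n)=(-1)^{n-1}\sum_{\substack{m_i\in\kappa^*\\ \sum m_i=1}}\ \prod_{i=1}^n\chi_i([m_i]).
\]
Call $\bchi=(\chi_1,\dots,\chi_n)$ \emph{admissible} if the $\chi_i$ and their product are all non-trivial. Two identities are classical.
\begin{itemize}
\item For admissible $\bchi$,
\begin{equation}\label{eq:GJ}
g(\psi,\chi_1)\cdots g(\psi,\chi_n)=g(\psi,\chi_1\cdots\chi_n)\,j(\bchi).
\end{equation}
\item For $n\mid d$ and a character $\alpha$ of $\mu_d$ with $\alpha^n\neq1$ (Davenport-Hasse \cite{DH}),
\begin{equation}\label{eq:DH}
\alpha([n])^n\,j(\underbrace{\alpha,\dots,\alpha}_{n})=\prod_{\chi^n=1,\ \chi\ne1}j(\alpha,\chi).
\end{equation}
\end{itemize}
Otsubo and Yamazaki \cite{OY} showed that both come from isomorphisms of motives. The purpose of this note is to give a simpler proof of their result.

We keep their notation. Thus $\Chow(\kappa,\Lambda)$ is the covariant category of Chow motives with coefficients in $\Lambda$, and $\zeta_k=e^{2\pi i/k}$. The group $\kappa\times\mu_d$ acts on the smooth projective model $A_d$ of the curve $x^q-x=y^d$ by $(a,m)(x,y)=(x+a,my)$. For $c\in\kappa^*$, the group $\mu_d^n$ acts on the Fermat variety
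\[
F_d^{(n)}\langle c\rangle=\{u_1^d+\dots+u_n^d=cu_0^d\}\subset\PP^n
\]
by scaling $u_1,\dots,u_n$, and $F_d^{(n)}$ stands for $F_d^{(n)}\langle 1\rangle$. A character in superscript denotes the corresponding isotypic part of a motive.

\begin{thm}[{\cite[Theorem 1.1]{OY}}]\label{thm1}\
\begin{enumerate}
\item For $\psi\ne1$ and admissible $\bchi$, one has
\[
\bigotimes_{i=1}^n h(A_d)^{(\psi,\chi_i)}\simeq h(A_d)^{(\psi,\chi_1\cdots\chi_n)}\otimes h(F_d^{(n)})^{\bchi}
\]
in $\Chow(\kappa,\Q(\zeta_{pd}))$, and all the factors are invertible.
\item For $n\mid d$ and $\alpha^n\ne1$, one has
\[
h(F_d^{(n)}\langle n\rangle)^{(\alpha,\dots,\alpha)}\simeq\bigotimes_{\chi^n=1,\ \chi\ne1}h(F_d^{(2)})^{(\alpha,\chi)}
\]
in $\Chow(\kappa,\Q(\zeta_d))$, and both sides are invertible.
\end{enumerate}
\end{thm}

As in \cite{OY}, part (ii) is proved over every field containing a primitive $d$th root of unity.

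The second theorem concerns the element
\[
j_d^{(n)}\langle c\rangle=(-1)^{n-1}\sum_{m_i\in\kappa^*,\ \sum m_i=c}([m_1],\dots,[m_n])\ \in\Z[\mu_d^n].
\]
Its case $n=2$, $c=1$ goes back to Coleman \cite{Coleman}.

\begin{thm}[{\cite[Theorem 1.2]{OY}}]\label{thm2}
For admissible $\bchi$ and $c\in\kappa^*$, the Frobenius endomorphism of $h(F_d^{(n)}\langle c\rangle)^{\bchi}\in\Chow(\kappa,\Q(\zeta_d))$ is given by the action of $j_d^{(n)}\langle c\rangle$.
\end{thm}

The only earlier proof that we know of is the original one. (For a recent use of the Fermat motives of \cite{OY}, see \cite{KO}.) It handles open varieties by embedding Chow motives in Voevodsky's triangulated category. It reaches higher dimensions by induction, through the blow-ups of Shioda-Katsura \cite{SK} and a Krull-Schmidt cancellation. For Theorem \ref{thm2} it carries Coleman's relation among divisors through that induction by computations in group rings.

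We replace these steps by three observations.
\begin{itemize}
\item An open variety $U$ need not be given a motive. By Manin's identity principle \cite{Manin}, it is enough to follow the Chow groups of $T\times U$. Closed subsets may then be singular, and a cone can be discarded as easily as a fixed locus. Theorem \ref{thm1} (i) becomes one change of variables, valid for all $n$.
\item The square of an affine Artin-Schreier or Fermat curve has $\A^2$ as a finite quotient. Hence the motives $L$ cut out of these curves satisfy $\Sym^2L=0$. This gives their invertibility, and also the tensor product in Theorem \ref{thm1} (ii).
\item An endomorphism of an invertible motive is determined by its trace. Theorem \ref{thm2} is therefore a count of fixed points.
\end{itemize}

Several ingredients are borrowed. The plan of deleting closed subsets and passing to finite quotients is that of \cite{OY}, where it is carried out for smooth varieties in Voevodsky's category. The change of variables in section \ref{s:GJ} is the one in the usual proof of \eqref{eq:GJ}, and for $n=2$ it underlies the correspondence of \cite[\S5]{OY}. The two maps in section \ref{s:DH} are due to Terasoma \cite{Terasoma}; they are also used in \cite[Appendix A]{Otsubo} and \cite[\S7]{OY}. The map to $\A^2$ is a geometric form of the classical argument that the $L$-function of a Gauss or Jacobi sum has no quadratic term (cf.\ \cite{Weil}). Lemma \ref{lem:inv} is a case of a result of Kimura (see \cite[Lemma 1]{Kahn}), which we reprove. The fixed point count is the familiar one from cohomology (cf.\ \cite[\S\S I, II]{Katz}). No result of \cite{OY} is assumed.

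Section \ref{s:prelim} contains the general lemmas, and section \ref{s:curves} treats the curves. Theorem \ref{thm1} (i), Theorem \ref{thm2} and Theorem \ref{thm1} (ii) then follow in sections \ref{s:GJ}, \ref{s:Fr} and \ref{s:DH}.

\section{Preliminaries on motives}\label{s:prelim}

Here $\kappa$ is any field. A \emph{variety} is a quasi-projective $\kappa$-scheme, possibly singular or reducible. The coefficient field $\Lambda$ has characteristic zero, and a character of a finite group $G$ is a homomorphism $\theta\colon G\to\Lambda^*$. The superscript $\theta$ denotes the image of the projector $e^\theta=|G|^{-1}\sum_{g\in G}\theta(g)g^{-1}$.

\subsection{Chow motives and Chow groups}

For a variety $U$, let $C(U)$ be the family of vector spaces
\[
C(U)(T)=\CH_{\dim T}(T\times U)\otimes\Lambda,
\]
indexed by the equidimensional smooth projective varieties $T$. A correspondence $\gamma\in\Hom(h(T'),h(T))=C(T)(T')$ induces a map
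\[
\gamma^*\colon C(U)(T)\to C(U)(T'),\qquad \gamma^*z=\mathrm{pr}_{T'\times U\,*}\,\Delta_T^!(\gamma\times z),
\]
where $\Delta_T^!$ is the Gysin map of the diagonal of $T$. A morphism between such families is a family of linear maps commuting with every $\gamma^*$. Proper push-forward and restriction to an open subset, in the variable $U$, are morphisms, because both commute with exterior products, Gysin maps and proper push-forward \cite[Propositions 1.7, 1.10, Theorem 6.2]{Fulton}. In particular, a group acting on $U$ acts on $C(U)$ by push-forward. If $U$ is smooth and projective, then $C(U)(T)=\Hom(h(T),h(U))$ and $\gamma^*z=z\circ\gamma$.

\begin{lem}[Manin's principle]\label{lem:manin}
Let $X$, $Y$ be equidimensional smooth projective varieties with actions of finite groups, and let $\theta$, $\theta'$ be characters of these groups. If $C(X)^\theta\simeq C(Y)^{\theta'}$, then $h(X)^\theta\simeq h(Y)^{\theta'}$.
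\end{lem}

\begin{proof}
Let $\varphi$ be the isomorphism, and put $a=\varphi(e^\theta)$ and $b=\varphi^{-1}(e^{\theta'})$. Any $z\in C(X)^\theta(T)$ equals $z^*e^\theta$, so $\varphi(z)=a\circ z$. Likewise $\varphi^{-1}$ is composition with $b$. Hence $b\circ a=e^\theta$ and $a\circ b=e^{\theta'}$.
\end{proof}

\subsection{Closed subsets and quotients}

\begin{lem}\label{lem:cut}
Let a finite group $G$ act on a variety $U$, let $\theta$ be a character of $G$, and let $Z\subset U$ be closed and $G$-stable. Suppose that some $g\in G$ with $\theta(g)\ne1$ acts on $Z$ trivially or, more generally, as an element $m\in\kappa^*$ does under some action of $\Gm$ on $Z$. Then $C(Z)^\theta=0$, and restriction is an isomorphism $C(U)^\theta\simeq C(U\setminus Z)^\theta$.
\end{lem}

\begin{proof}
The translates of a cycle $z$ on $T\times Z$ form a family over $\Gm$. Its closure over $\PP^1$ is a rational equivalence between the fibres $z$ and $g_*z$ at $1$ and $m$. So $g$ acts on $C(Z)^\theta$ both as $1$ and as $\theta(g)$, whence $C(Z)^\theta=0$. Now apply $e^\theta$ to the exact sequence $C(Z)\to C(U)\to C(U\setminus Z)\to0$ of \cite[Proposition 1.8]{Fulton}.
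\end{proof}

Let finite groups $G$ and $G'$ act on varieties $U$ and $V$, and let $\pi\colon G\to G'$ be a surjective homomorphism. By a \emph{quotient map for $\pi$} we mean a finite $\pi$-equivariant morphism $U\to V$ each of whose geometric fibres is a single orbit of $\Ker\pi$. The next lemma is standard (cf.\ \cite[Example 1.7.6]{Fulton}).

\begin{lem}\label{lem:quot}
A quotient map $f\colon U\to V$ for $\pi$ induces an isomorphism $C(U)^{\theta\circ\pi}\simeq C(V)^\theta$ for every character $\theta$ of $G'$.
\end{lem}

\begin{proof}
Put $H=\Ker\pi$. As $\id_T\times f$ is again a quotient map, it suffices to show that $f_*\colon\CH_i(U)_\Q^H\to\CH_i(V)_\Q$ is bijective. The group $\CH_i(U)_\Q$ is the cokernel of the divisor map
\[
\bigoplus_{\dim\overline{\{u\}}=i+1}\kappa(u)^*\otimes\Q\longrightarrow\bigoplus_{\dim\overline{\{u\}}=i}\Q,
\]
and $f_*$ is induced by norms on the left and degrees on the right \cite[Proposition 1.4]{Fulton}. For $v\in V$, the hypothesis on fibres shows that $H$ permutes the points $u$ above $v$ transitively, and that the subfield of $\kappa(u)$ fixed by the stabilizer of $u$ is purely inseparable over $\kappa(v)$. Therefore
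\[
\Bigl(\bigoplus_{u\mapsto v}\kappa(u)^*\otimes\Q\Bigr)^H=\kappa(v)^*\otimes\Q,\qquad
\Bigl(\bigoplus_{u\mapsto v}\Q\Bigr)^H=\Q.
\]
On both spaces $f_*$ is multiplication by a positive integer. Since taking $H$-invariants is exact over $\Q$, the lemma follows.
\end{proof}

\subsection{Invertible objects}

The tensor category $\Chow(\kappa,\Lambda)$ is rigid, with evaluation and coevaluation given by diagonals (see \cite[\S1]{Scholl}). The trace of $\gamma\in\End(h(X))$ is thus the intersection number $\tr(\gamma)=\deg(\gamma\cdot\Delta_X)$. The \emph{rank} $\rk M=\tr(\id_M)$ is additive for $\oplus$ and multiplicative for $\otimes$. A motive $L$ is \emph{invertible} when the evaluation $\varepsilon\colon L\otimes L^\vee\to\Lambda$ is an isomorphism, and then $\End(L)=\Lambda$. We write $\Sym^rM$ for the $S_r$-invariant part of $M^{\otimes r}$.

\begin{lem}\label{lem:inv}
If $L\ne0$ and $\Sym^2L=0$, then $L$ is invertible of rank $-1$.
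\end{lem}

\begin{proof}
Let $\eta\colon\Lambda\to L\otimes L^\vee$ be the coevaluation. It is non-zero, being adjoint to $\id_L$, and $\varepsilon\eta=\rk L$. Transposition in the second factor is a linear bijection $\End(L\otimes L)\to\End(L\otimes L^\vee)$, which takes the identity to the identity and the switch of the factors to $\eta\varepsilon$. By hypothesis the switch is $-\id$, so $\eta\varepsilon=-\id$. Then $(\rk L)\eta=\eta\varepsilon\eta=-\eta$. Hence $\rk L=-1$, and $-\eta$ is inverse to $\varepsilon$.
\end{proof}

\section{Artin-Schreier and Fermat motives}\label{s:curves}

Whenever $A_d$ is involved, $\kappa$ is as in the introduction and $\Lambda\supset\Q(\zeta_{pd})$. For Fermat varieties we only need $\kappa$ to contain a primitive $d$th root of unity, and $\Lambda\supset\Q(\zeta_d)$.

\subsection{Affine parts}

For $X=A_d$ or $F_d^{(n)}\langle c\rangle$, let $X^\circ$ be the affine part, given by $x^q-x=y^d$ or by $u_1^d+\dots+u_n^d=c$. Its complement is fixed pointwise by a subgroup $I_X\simeq\mu_d$. For a Fermat variety, $I_X$ is the diagonal of $\mu_d^n$. For $A_d$ it is $0\times\mu_d$, because the tame $\mu_d$-covering $x\colon A_d\to\PP^1$ is totally ramified over the $q+1$ points of $\PP^1(\kappa)$. This covering is unramified elsewhere, so $A_d$ has genus $(q-1)(d-1)/2$.

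Let $X_1,\dots,X_r$ be varieties of these types. For each $i$, let $\theta_i$ be a character of a subgroup $G_i$ of the group acting on $X_i$, and suppose that $\theta_i$ is non-trivial on $G_i\cap I_{X_i}$. Applying Lemma \ref{lem:cut} to one factor at a time, we see that restriction is an isomorphism
\begin{equation}\label{eq:affine}
C(X_1\times\dots\times X_r)^{(\theta_1,\dots,\theta_r)}\simeq C(X_1^\circ\times\dots\times X_r^\circ)^{(\theta_1,\dots,\theta_r)}.
\end{equation}
It commutes with $S_r$ if the triples $(X_i,G_i,\theta_i)$ are all equal.

The following lemma will describe the fibres of our maps.

\begin{lem}\label{lem:orbit}
Let $r\geq 1$, and let $s_1,\dots,s_r,t$ lie in an algebraically closed extension of $\kappa$.
\begin{enumerate}
\item If $t^d=\prod s_i$, the solutions $(t_i)$ of $t_i^d=s_i$, $\prod t_i=t$ form one orbit under the kernel of the product $\mu_d^r\to\mu_d$.
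\item If $|\kappa|=q$ and $t^q-t=\sum s_i$, the solutions $(t_i)$ of $t_i^q-t_i=s_i$, $\sum t_i=t$ form one orbit under the kernel of the sum $\kappa^r\to\kappa$.
\end{enumerate}
\end{lem}

\begin{proof}
In (i), the solutions of $t_i^d=s_i$ form one orbit under $\mu_d^r$. If $t\ne0$, prescribing the product selects one orbit of the kernel. If $t=0$, some $t_i$ vanishes, so the condition on the product is automatic and the kernel is already transitive. Part (ii) is like the case $t\neq0$.
\end{proof}

\subsection{Motives of the curves}

Let $(X,G)$ be $(A_d,\kappa\times\mu_d)$ or $(F_d^{(2)},\mu_d^2)$. In the second case we write $X^\circ$ as $x^d+y^d=1$. Call a character $(\psi,\chi)$ of $\kappa\times\mu_d$ admissible if $\psi\ne1$ and $\chi\ne1$. The number of admissible characters of $G$ is $(q-1)(d-1)$ in the first case and $(d-1)(d-2)$ in the second. In both cases it is twice the genus $g_X$.

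\begin{ppn}\label{ppn:curves}
Let $\theta\ne1$ be a character of $G$, and put $L=h(X)^\theta$.
\begin{enumerate}
\item If $\theta$ is not admissible, then $L=0$.
\item If $\theta$ is admissible, then $\Sym^2L=0$, and $L$ is invertible of rank $-1$.
\end{enumerate}
\end{ppn}

\begin{proof}
(i) A non-admissible character is trivial on a subgroup $H$ which is one of the two factors of $G$ or, in the Fermat case, the diagonal. The quotient $X/H$ is $\PP^1$, with coordinate $y$, $x$ or $x/y$, and automorphisms of $\PP^1$ act trivially on $h(\PP^1)$. Lemmas \ref{lem:quot} and \ref{lem:manin} therefore give $L=0$. For the trivial character they give $h(X)^1\simeq h(\PP^1)$, which has rank $2$.

(ii) Define $\pi\colon G^2\rtimes S_2\to G$ by $((g_1,g_2),\sigma)\mapsto g_1g_2$, so that $\Sym^2L=h(X^2)^{\theta\circ\pi}$. Let $G$ act on $\A^2$ by the same formulas as on $X^\circ$, and consider the $\pi$-equivariant map
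\[
f\colon (X^\circ)^2\to\A^2,\qquad
((x_1,y_1),(x_2,y_2))\mapsto(x,y)=
\begin{cases}
(x_1+x_2,\ y_1y_2)&(X=A_d),\\
(x_1x_2,\ y_1y_2)&(X=F_d^{(2)}).
\end{cases}
\]
The functions $y_1^d$ and $y_2^d$ are the two roots of
\[
z^2-(x^q-x)z+y^d,\qquad\text{respectively}\qquad z^2-(1-x^d+y^d)z+y^d.
\]
So all four coordinates are integral over $\kappa[x,y]$, and $f$ is finite. Over a geometric point $(x,y)$ the roots $s_1,s_2$ are determined up to order. They satisfy $y^d=s_1s_2$, and $x^q-x=s_1+s_2$, respectively $x^d=(1-s_1)(1-s_2)$. Lemma \ref{lem:orbit}, applied to $(y_1,y_2)$ and to $(x_1,x_2)$, shows that $f$ is a quotient map for $\pi$. By \eqref{eq:affine} and Lemma \ref{lem:quot},
\[
C(X^2)^{\theta\circ\pi}\simeq C((X^\circ)^2)^{\theta\circ\pi}\simeq C(\A^2)^\theta.
\]
The last term vanishes by Lemma \ref{lem:cut}, since the second factor of $G$ acts by scaling $y$ and $\theta$ is non-trivial on it. Thus $\Sym^2L=0$.

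By Lemma \ref{lem:inv}, each of the $2g_X$ admissible parts of $h(X)$ is zero or invertible of rank $-1$. As $\rk h(X)=\deg(\Delta_X\cdot\Delta_X)=2-2g_X$, the proof of (i) shows that their ranks add up to $-2g_X$. So none of them is zero.
\end{proof}

\section{Proof of Theorem \ref{thm1} \textup{(i)}}\label{s:GJ}

In this section and the next, $\kappa$ has $q$ elements and $\Lambda=\Q(\zeta_{pd})$. We allow a twist $c\in\kappa^*$, for use in Theorem \ref{thm2}. Theorem \ref{thm1} (i) is the case $c=1$ of the following proposition, together with Proposition \ref{ppn:curves} (ii).

\begin{ppn}\label{ppn:GJ}
Let $\psi\ne1$ and let $\bchi$ be admissible. Put $\chi=\chi_1\cdots\chi_n$, $\psi_c(a)=\psi(ca)$ and $F=F_d^{(n)}\langle c\rangle$. Then
\[
\bigotimes_{i=1}^n h(A_d)^{(\psi,\chi_i)}\simeq h(A_d)^{(\psi_c,\chi)}\otimes h(F)^{\bchi},
\]
and $h(F)^\bchi$ is invertible of rank $(-1)^{n-1}$.
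\end{ppn}

\begin{proof}
Let $\kappa\times\mu_d^n$ act on the hypersurface
\[
W=\{x^q-x=y_1^d+\dots+y_n^d\}\subset\A^{n+1}
\]
by translating $x$ and scaling the $y_i$. By Lemma \ref{lem:orbit} (ii), the finite map $(A_d^\circ)^n\to W$ given by $x=\sum x_i$ is a quotient map for $(a_i,m_i)_i\mapsto(\sum a_i,(m_i)_i)$. So \eqref{eq:affine} and Lemma \ref{lem:quot} give
\[
C(A_d^n)^{(\psi,\chi_i)_i}\simeq C(W)^{(\psi,\bchi)}.
\]

The closed subset $Z=\{x^q-x=0=\sum y_i^d\}$ of $W$ is a union of cones, on which $\Gm$ acts by scaling all the $y_i$ together. The diagonal $\mu_d\subset\mu_d^n$ acts through this action, and $\bchi$ restricts to $\chi\ne1$ on it. By Lemma \ref{lem:cut},
\[
C(W)^{(\psi,\bchi)}\simeq C(W\setminus Z)^{(\psi,\bchi)}.
\]

Let $A_d^*\subset A_d^\circ$ be the open set $y\ne0$. The map
\[
A_d^*\times F^\circ\to W\setminus Z,\qquad((x,y),(u_i)_i)\mapsto(cx,(yu_i)_i),
\]
is the $\mu_d$-torsor obtained by extracting a $d$th root $y$ of the unit $c^{-1}\sum y_i^d$. It is a quotient map for $((a,m),(m_i)_i)\mapsto(ca,(mm_i)_i)$. Hence
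\[
C(W\setminus Z)^{(\psi,\bchi)}\simeq C(A_d^*\times F^\circ)^{((\psi_c,\chi),\bchi)}\simeq C(A_d\times F)^{((\psi_c,\chi),\bchi)}.
\]
The last step uses Lemma \ref{lem:cut} for the locus $y=0$, which is fixed by $0\times\mu_d$, and then \eqref{eq:affine}.

Lemma \ref{lem:manin} now gives the isomorphism of motives. The assertion on $h(F)^\bchi$ follows, since the other $n+1$ factors are invertible of rank $-1$ by Proposition \ref{ppn:curves}.
\end{proof}

\section{Frobenius endomorphisms}\label{s:Fr}

\begin{proof}[Proof of Theorem \ref{thm2}]
Extension of coefficients is injective on morphisms, so we may work with $\Lambda=\Q(\zeta_{pd})$. Put $F=F_d^{(n)}\langle c\rangle$. Its $q$th power Frobenius $\Fr$ commutes with $\mu_d^n$. By Proposition \ref{ppn:GJ}, it acts on $h(F)^\bchi$ as a scalar $\lambda$, and
\[
(-1)^{n-1}\lambda=\tr(e^\bchi\circ\Fr)=\frac1{d^n}\sum_{g\in\mu_d^n}\bchi(g)\tr(g^{-1}\circ\Fr).
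\]
The map $g^{-1}\circ\Fr$ has zero differential, so its graph is transversal to the diagonal, and its trace is its number of geometric fixed points. Thus
\[
(-1)^{n-1}\lambda=\frac1{d^n}\sum_{P\in F(\overline\kappa)}\ \sum_{g\colon \Fr(P)=gP}\bchi(g).
\]
The inner sum is empty or runs over a coset of the stabilizer of $P$. If a coordinate of $P$ vanishes, this stabilizer contains a factor of $\mu_d^n$ or the diagonal. Then the inner sum is zero, because $\bchi$ is admissible.

Otherwise $P=[1:u_1:\dots:u_n]$ with all $u_i\neq0$, and $\Fr(P)=gP$ means $g=(u_i^{q-1})_i$. This tuple lies in $\mu_d^n$ exactly when every $m_i=u_i^d$ lies in $\kappa^*$, and then it equals $([m_i])_i$. Each $(m_i)_i\in(\kappa^*)^n$ with $\sum m_i=c$ comes from $d^n$ points $P$. Therefore
\[
\lambda=(-1)^{n-1}\sum_{m_i\in\kappa^*,\ \sum m_i=c}\bchi([m_1],\dots,[m_n]),
\]
which is the scalar by which $j_d^{(n)}\langle c\rangle$ acts on $h(F)^\bchi$.
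\end{proof}

\begin{rmk}
The same count applies to $h(A_d)^{(\psi,\chi)}$ for admissible $(\psi,\chi)$. Only the points of $A_d^*$ with $m=y^d\in\kappa^*$ contribute. There are $qd$ of them for each $m$, and they satisfy $\Fr(P)=(m,[m])P$. As the rank is $-1$, the Frobenius acts as $g(\psi,\chi)$ (cf.\ \cite{Coleman}, \cite[\S6]{OY}). Comparing Frobenius endomorphisms in Theorem \ref{thm1} then recovers \eqref{eq:GJ} and \eqref{eq:DH}, as in \cite{OY}. Neither identity is used in our proofs.
\end{rmk}

\section{The Davenport-Hasse relation}\label{s:DH}

Now $\kappa$ is any field containing a primitive $d$th root of unity, and $\Lambda=\Q(\zeta_d)$.

\begin{proof}[Proof of Theorem \ref{thm1} \textup{(ii)}]
For $n=1$ both sides are $\Lambda$, so let $n\ge2$. Put $X=F_d^{(2)}$ and $K=\mu_d\times\mu_{d/n}\subset\mu_d^2$. Let $N$ be the part of $h(X)$ on which $K$ acts by the character $(m,m')\mapsto\alpha(m)$. We identify both sides with $\Sym^{n-1}N$.

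A character $\chi$ of $\mu_d$ is trivial on $\mu_{d/n}$ if and only if $\chi^n=1$. So $N$ is the direct sum of the motives $L_\chi=h(X)^{(\alpha,\chi)}$ with $\chi^n=1$. Since $\alpha^n\ne1$, the pair $(\alpha,\chi)$ is admissible for each of the $n-1$ non-trivial such $\chi$. By Proposition \ref{ppn:curves}, these $L_\chi$ are invertible with $\Sym^2L_\chi=0$, while $L_1=0$. It follows that $\Sym^kL_\chi=0$ for all $k\ge2$. Expanding the symmetric power of a direct sum, we obtain
\begin{equation}\label{eq:sym}
\Sym^{n-1}N\simeq\bigoplus_{\sum k_\chi=n-1}\ \bigotimes_{\chi^n=1,\ \chi\ne1}\Sym^{k_\chi}L_\chi=\bigotimes_{\chi^n=1,\ \chi\ne1}L_\chi,
\end{equation}
and this motive is invertible.

Next let $\mu_d$ act on
\[
V=\{s_1+\dots+s_n=n,\ \ t^d=s_1\cdots s_n\}\subset\A^{n+1}
\]
by scaling $t$. By Lemma \ref{lem:orbit} (i), the finite map $F_d^{(n)}\langle n\rangle^\circ\to V$ given by $s_i=u_i^d$ and $t=\prod u_i$ is a quotient map for the product $\mu_d^n\to\mu_d$. As $\alpha^n\neq1$, \eqref{eq:affine} and Lemma \ref{lem:quot} give
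\begin{equation}\label{eq:V1}
C(F_d^{(n)}\langle n\rangle)^{(\alpha,\dots,\alpha)}\simeq C(V)^\alpha.
\end{equation}

Fix a primitive $n$th root of unity $\omega\in\kappa$. A polynomial $Q$ of degree $<n$ satisfies $\sum_{i=1}^nQ(\omega^i)=nQ(0)$. By interpolation, $Q\mapsto(Q(\omega^i))_i$ is therefore an isomorphism from the affine space of such polynomials with $Q(0)=1$ onto the hyperplane $\sum s_i=n$. Following Terasoma, define $f\colon(X^\circ)^{n-1}\to V$ by
\[
s_i=Q(\omega^i),\quad t=x_1\cdots x_{n-1},\qquad\text{where}\quad Q(z)=\prod_{j=1}^{n-1}(1-y_j^{d/n}z).
\]
It lands in $V$ because $\prod_iQ(\omega^i)=\prod_j(1-y_j^d)=t^d$. To give the $s_i$ is the same as to give the coefficients of $Q$, that is, the elementary symmetric functions of the $y_j^{d/n}$. Hence $f$ is finite, and over a geometric point of $V$ the possible tuples $(y_j)_j$ form one orbit under $\mu_{d/n}^{n-1}\rtimes S_{n-1}$. For each such tuple, Lemma \ref{lem:orbit} (i) describes the possible $(x_j)_j$. So $f$ is a quotient map for
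\[
\pi\colon K^{n-1}\rtimes S_{n-1}\to\mu_d,\qquad((m_j,m_j')_j,\sigma)\mapsto m_1\cdots m_{n-1}.
\]
The character defining $N$ is non-trivial on $K\cap I_X\simeq\mu_{d/n}$, again because $\alpha^n\ne1$. Thus Lemma \ref{lem:quot} and \eqref{eq:affine} give
\begin{equation}\label{eq:V2}
C(V)^\alpha\simeq C((X^\circ)^{n-1})^{\alpha\circ\pi}\simeq C(X^{n-1})^{\alpha\circ\pi}.
\end{equation}
By \eqref{eq:V1}, \eqref{eq:V2} and Lemma \ref{lem:manin},
\[
h(F_d^{(n)}\langle n\rangle)^{(\alpha,\dots,\alpha)}\simeq h(X^{n-1})^{\alpha\circ\pi}=\Sym^{n-1}N.
\]
Together with \eqref{eq:sym}, this proves the theorem.
\end{proof}

\end{document}
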